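\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\Pt}{\widetilde{\mathbb P}}
\newcommand{\Pb}{\overline{\mathbb P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\W}{\mathcal W}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\stmt}[1]{\medskip\noindent\textbf{#1.}\ }
\newcommand{\pf}{\smallskip\noindent\emph{Proof.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Optimal case-control sampling and efficient semiparametric calibration for biomarker assessment with binary outcomes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a two-phase study, an expensive biomarker is measured on $n$ of $N$ cohort members. Zhang, Mao and Wang (2026) showed that a calibrated estimator of the logistic regression coefficients is asymptotically normal under risk-matched sampling when $n/N\to\tau\in(0,1)$. We determine the smallest asymptotic risk achievable by any sequential design combined with any estimator, for the coefficients, the positive predictive value and the area under the receiver operating characteristic curve. A two-wave stratified design and a calibration estimator attain this bound. The biomarker effect is arbitrary and the covariate distribution is not modeled; for the coefficients, second moments suffice. The construction works for every $\tau\in[0,1]$. The lower bound holds for every $\tau>0$, and for $\tau=0$ under an additional condition. Under the risk-matched design itself, the new estimator is never less efficient than the earlier one and can be more efficient by an unbounded factor. We also reduce the optimal design for the coefficients to a two-variable concave problem at each covariate value, and show that the best matched design loses at most a factor of two.
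\end{abstract}

\section{Introduction}

Many cohorts record disease status and routine covariates for all participants but can afford a new assay for only some of them. The precision of such a study depends on who is measured in Phase II and on how the two phases are combined. With a binary outcome, the reported quantities typically include logistic regression coefficients, the positive predictive value (PPV) and the area under the receiver operating characteristic curve (AUC) (Cao et al., 2023).

Zhang, Mao and Wang (2026) address both choices with a risk-matched case-control (RMCC) design and a semiparametric calibrated inverse probability weighted (SCIPW) estimator. Their Theorem 1 gives consistency and asymptotic normality of SCIPW when the logistic model is correct and the sampling fraction tends to a limit in $(0,1)$. Their Theorem 2 gives asymptotic normality of a calibrated AUC estimator. Neither result says how far these procedures are from the best possible.

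For a given design, the efficiency bound is known (Robins, Rotnitzky and Zhao, 1994). It is attained by maximum likelihood with discrete Phase I covariates (Scott and Wild, 1997; Breslow, McNeney and Wellner, 2003), and by spline sieves under smoothness assumptions (Tao, Zeng and Lin, 2017). Improved conditional likelihood and stabilized raking avoid modeling the covariates but need not attain it (Che, Han and Lawless, 2022; Chen et al., 2026). Chiba and Morikawa (2026) extend the bound to dependent designs and characterize the inclusion probabilities that minimize it at a known population law. Their designs are fixed before any expensive measurement is seen, and have inclusion probabilities bounded away from zero.

Work on choosing the design has restricted the effect size, the data or the analysis. Tao, Zeng and Lin (2020) optimize the efficiency bound for effects near zero. Zou et al.\ (2022) allow general effects but optimize an approximate variance of a pseudo conditional likelihood estimator. Lotspeich et al.\ (2021) treat maximum likelihood with misclassified binary variables. Neyman allocation and its multi-wave versions are optimal for weighted or model-free estimation (McIsaac and Cook, 2015; Chen and Lumley, 2022; Wang, Wang and Miao, 2023; Kluger and Bates, 2026). Armstrong (2022) proves lower bounds over all sequential designs for targets with the influence function of a nonparametric mean; see also Li and Simchi-Levi (2026). Under a logistic model the best influence function changes with the design, so these allocations need not be optimal.

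We make three contributions. First, we find the exact local asymptotic minimax risk over all sequential designs and all estimators, and attain it without prior knowledge of the population (Theorem 2). Second, we strengthen the theorems of Zhang, Mao and Wang (2026) from normality to efficiency, with one estimator for coefficients, PPV and AUC and for every limiting sampling fraction in $[0,1]$ (Theorem 1). Third, we give the optimal design for coefficients of arbitrary size (Theorem 3).

Several of our tools are established. The estimator combines calibration (Deville and S\"arndal, 1992), a growing set of instruments (Chamberlain, 1987) and Le Cam's discretization device (van der Vaart, 1998, Section 5.7). The lower bound follows Armstrong's idea of one submodel that is difficult for every design. We find that submodel by a duality argument in the spirit of Elfving (1952), and then apply the van Trees inequality (Gill and Levit, 1995).

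Section 2 sets out the model, Section 3 the design, and Section 4 the estimator and main results. Section 5 compares them with SCIPW and with matching, and Section 6 discusses limitations. Conditions and proofs are in the Supplementary Materials.

\section{Model and Targets of Estimation}

The cohort consists of $N$ independent copies of $(Y,X_1,X_2)$, with $Y$ binary and $X_1,X_2$ Euclidean vectors. Phase I reveals $Z=(Y,X_1)$ for everyone. The biomarker $X_2$ is seen when $\delta=1$. Let $X\in\mathbb R^d$ be a known function of $(X_1,X_2)$, which may include an intercept and interactions. We assume
\begin{equation}\label{model}
\Pr(Y=1\mid X_1,X_2)=p_\beta,\qquad p_b=\operatorname{expit}(b^\top X).
\end{equation}
The law $G$ of $(X_1,X_2)$ is unrestricted. Write $P=(\beta,G)$, $p=p_\beta$ and $r=Y-p$. The Phase II budget is $n\le N$, with $n\to\infty$ and $\tau_N=n/N\to\tau\in[0,1]$.

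The target $\theta=\theta(\beta,G)\in\mathbb R^q$ consists of fixed linear combinations of the coefficients and of the population quantities
\[
\mathrm{PPV}_c=E(p\mid p>c),\qquad
\mathrm{AUC}=\frac12+\frac{E|p-p^*|}{4(Ep)(1-Ep)}.
\]
An asterisk on $p$ or $X$ denotes an independent copy. The second expression is the Gini form of the AUC; it follows by symmetrizing $E\{p(1-p^*)\operatorname{sign}(p-p^*)\}$.

Let $\dot\theta\in\mathbb R^{d\times q}$ be the derivative of $\theta$ in $\beta$. Let $\kappa$ be its centered influence function with respect to $G$, which is bounded and is given in Section S1. For $\theta=C^\top\beta$ we have $\dot\theta=C$ and $\kappa=0$. The full-data influence functions form the set
\[
\Phi=\bigl\{\kappa+rA(X_1,X_2)\in L^2(P)^q:\ E\{p(1-p)XA^\top\}=\dot\theta\bigr\}.
\]

An \emph{intensity} is a function $w(Z)$ that represents inclusion probabilities $\tau_Nw(Z)$. The affordable intensities are $\W=\{w\ge0:\tau w\le1,\ Ew\le1\}$, and $\W_+$ denotes those bounded away from zero. With $m_\phi=E(\phi\mid Z)$ and $0/0=0$, define
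\begin{equation}\label{V}
\Sigma(w,\phi)=\tau E(m_\phi m_\phi^\top)+E\left\{\frac{\Var(\phi\mid Z)}{w}\right\},\qquad
V^*=\inf_{w\in\W}\ \inf_{\phi\in\Phi}\ \tr\Sigma(w,\phi).
\end{equation}
If $w$ is bounded away from zero, the matrices $\Sigma(w,\phi)$, $\phi\in\Phi$, have an infimum $\Sigma(w)$ in the positive semidefinite order (Section S1). For $\tau>0$, this is the efficiency bound of Robins, Rotnitzky and Zhao (1994), scaled by $n$.

\section{A Two-wave Case-Control Sampling Design}

Put $L=\lceil\log n\rceil$. Fix functions $f_1,f_2,\dots$ of $(X_1,X_2)$, bounded by one, whose span is dense in $L^2$ of every finite measure. Indicators of dyadic rectangles are an example. Let $f=(f_1,\dots,f_L)^\top$. Let $g$ be the vector of indicators of a partition of the range of $Z$ into at most $L$ strata. These partitions are nested as $n$ grows and together generate the Borel sets.

\subsection*{Step 1: Fit the risk model in a pilot sample}

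Measure $X_2$ on the first $n_0=\lfloor n/L\rfloor$ subjects. Write $\Pt$ for their average and $\wt G$ for their covariate distribution. Maximize the logistic log-likelihood under $\Pt$, and round the result to the grid $n_0^{-1/2}\mathbb Z^d$ to obtain $\wt\beta$. Evaluate $\wt p$, $\wt r$ and $\wt\kappa$ at $(\wt\beta,\wt G)$, and set $\wt D=\Pt\{\wt p(1-\wt p)Xf^\top\}$. Estimate $\dot\theta$ by the forward difference $\wt{\dot\theta}$ of $b\mapsto\theta(b,\wt G)$ at $\wt\beta$, with step $n_0^{-1/4}$.

\subsection*{Step 2: Choose the allocation and the influence function jointly}

Set $N'=N-n_0$, $n'=n-n_0-L$ and $\tau'=n'/N'$. For matrices $\xi$ and $\zeta$ with $q$ columns, let $\wt\phi_\xi=\wt\kappa+\wt r\,\xi^\top f$ and
\begin{equation}\label{crit}
\wt R(\xi,\zeta;w)=\Pt\Bigl\{\tau'\|\wt\phi_\xi\|^2+(w^{-1}-\tau')\|\wt\phi_\xi-\zeta^\top g\|^2\Bigr\}+\frac{\|\xi\|^2+\|\zeta\|^2}{L^2}.
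\end{equation}
Minimize \eqref{crit} over $\zeta$, over $\xi$ with $\wt D\xi=\wt{\dot\theta}$, and over $w$ that is constant on strata and satisfies
\[
L^{-1}\le w\le\min(L,1/\tau'),\qquad \Pt w\le1-L^{-1}.
\]
Call the minimizing intensity $\wh w$.

\subsection*{Step 3: Draw the second wave}

If stratum $j$ contains $N_j$ nonpilot subjects, draw $\lceil\tau'\wh w_jN_j\rceil$ of them by simple random sampling without replacement. If the total would exceed $n-n_0$, draw a simple random sample of size $n'$ instead. At most $n$ subjects are therefore measured. Here and below, a quantity that is undefined in a finite sample is given an arbitrary feasible value.

\section{Estimation and Inference}

\subsection{Calibrated Estimation under a Given Design}

Consider a design with inclusion probabilities $\pi_i=\tau_Nw_i$. Let $\Pb$ be the cohort average, and now let $\Pt\psi=N^{-1}\sum_i\delta_i\psi_i/\pi_i$, with $\wt G$ the corresponding normalized covariate distribution. Repeat Step 1 with this $\Pt$ and with $n$ in place of $n_0$. Let $(\wh\xi,\wh\zeta)$ minimize \eqref{crit} subject to $\wt D\xi=\wt{\dot\theta}$, with $\tau_N$ in place of $\tau'$ and the actual $w_i$ in place of $w$. Define
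\begin{equation}\label{est}
\wh\theta=\theta(\wt\beta,\wt G)+\wh\xi^\top\Pt(\wt rf)-\wh\zeta^\top(\Pt-\Pb)g .
\end{equation}
The last term calibrates to Phase I totals. The middle term calibrates the model residuals to zero. With $\wh\phi=\wt\phi_{\wh\xi}$ and $x^{\otimes2}=xx^\top$, the variance estimator is
\[
\wh\Sigma=\Pt\bigl\{\tau_N\wh\phi^{\otimes2}+(w_i^{-1}-\tau_N)(\wh\phi-\wh\zeta^\top g)^{\otimes2}\bigr\}.
\]
Under the two-wave design, these formulas are applied to the $N'$ nonpilot subjects with budget $n'$ and the same $L$.

Condition C1 in Section S1 asks for second moments, and C2 is needed only for PPV and AUC. Condition C3 asks that the design be approximated by nonrandom intensities $w_n$. It covers Poisson sampling and stratified sampling, including RMCC with estimated strata.

\stmt{Theorem 1} Assume C1--C3, and suppose that $w_n/w\to1$ uniformly for some $w$ bounded away from zero. Then, for every $\tau\in[0,1]$,
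\[
\sqrt n(\wh\theta-\theta)\xrightarrow{d}N\{0,\Sigma(w)\},\qquad \wh\Sigma\xrightarrow{p}\Sigma(w)
\]
(proof in Section S3).

\subsection{Optimality among All Designs and Estimators}

A \emph{sequential design} measures subjects one at a time. Each selection, and the decision to stop, may depend on all Phase I data, on all biomarker values seen so far and on external randomization. We require only that the expected number of measurements be at most $n$ under every law in the model. This includes RMCC, individual matching and any number of waves.

Let $\mathcal N_n(H)$ be the set of laws $(b,F)$ satisfying \eqref{model} with
\[
\|b-\beta\|\le H/\sqrt n,\qquad dF/dG\le2,\qquad \int(dF/dG-1)^2\,dG\le H^2/n .
\]
A sequence $P_n=(\beta_n,G_n)\in\mathcal N_n(H)$, with $H$ fixed, is called \emph{local}. For a design and an estimator $\check\theta$, put
\[
\mathcal R_n(H,M)=\sup_{P_n\in\mathcal N_n(H)}E_{P_n}\min\{n\|\check\theta-\theta(P_n)\|^2,M\}.
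\]

\stmt{Theorem 2} Assume C1 and C2, and let $\tau\in[0,1]$.
\begin{enumerate}
\item[(a)] If $\tau=0$, assume also C4. Every sequence of sequential designs and estimators satisfies
\[
\lim_{H\to\infty}\lim_{M\to\infty}\liminf_{n\to\infty}\mathcal R_n(H,M)\ge V^* .
\]
\item[(b)] The design of Section 3 with estimator \eqref{est} satisfies $\limsup_n\mathcal R_n(H,M)\le V^*$ for all $H$ and $M$. Along every local sequence, $\tr\wh\Sigma\xrightarrow{p}V^*$ and, if $q=1$,
\[
\sqrt n\{\wh\theta-\theta(P_n)\}\xrightarrow{d}N(0,V^*)
\]
\end{enumerate}
(proof in Section S4).

\medskip
Thus one procedure attains the bound at every law satisfying C1 and C2, and further waves bring no first-order gain. Since $\theta$ can be transformed linearly, the theorem covers every quadratic loss. It also restricts the whole covariance matrix, and so gives a bound for determinant and maximin criteria.

\stmt{Corollary 1} Under the conditions of Theorem 2(a), suppose that $\sqrt n\{\check\theta-\theta(P_n)\}$ has the same limit law along every local sequence, with second moment matrix $S$. Then $S$ lies in the closure of $\{S':S'\succeq\Sigma(w)\text{ for some }w\in\W_+\}$ (proof in Section S4).

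\subsection{The Optimal Design for the Regression Coefficients}

Let $\tau>0$ and $\bar p=E(p\mid X_1)$. For control and case intensities $w=(w_0,w_1)\in(0,1/\tau]^2$ at a given $X_1$, define
\begin{gather*}
h=\Bigl\{\frac1{w_1p}+\frac1{w_0(1-p)}\Bigr\}^{-1},\qquad \bar h=E(h\mid X_1),\qquad \mu=E(hX\mid X_1)/\bar h,\\
\nu=\frac{\tau}{\bar p(1-\bar p)}+\frac1{\bar h}-\frac1{w_1\bar p}-\frac1{w_0(1-\bar p)},\qquad
I(w\mid X_1)=E\{h(X-\mu)^{\otimes2}\mid X_1\}+\frac{\mu^{\otimes2}}{\nu}.
\end{gather*}
The matrix $I$ is a form of the known efficient information (Scott and Wild, 1997; Breslow, McNeney and Wellner, 2003). We rederive it in order to optimize it. For $U\in\mathbb R^{d\times q}$ and $\lambda\ge0$, let
\[
\Psi_{U,\lambda}(w\mid X_1)=\tr\{U^\top I(w\mid X_1)U\}-\lambda\{w_1\bar p+w_0(1-\bar p)\}.
\]

\stmt{Theorem 3} Assume C1, $\tau>0$ and $\theta=C^\top\beta$. Then $\Sigma(w)=C^\top\{EI(w\mid X_1)\}^{-1}C$ for $w\in\W_+$, the function $\Psi_{U,\lambda}$ is concave in $(w_0,w_1)$, and
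\begin{equation}\label{dual}
V^*=\max_{U,\ \lambda\ge0}\Bigl\{2\tr(C^\top U)-\lambda-E\sup_{(w_0,w_1)\in(0,1/\tau]^2}\Psi_{U,\lambda}(w\mid X_1)\Bigr\}.
\end{equation}
At a maximizing $(U,\lambda)$, every $w\in\W_+$ satisfies
\begin{equation}\label{regret}
\tr\Sigma(w)-V^*\ge E\bigl\{\sup\Psi_{U,\lambda}(\cdot\mid X_1)-\Psi_{U,\lambda}(w\mid X_1)\bigr\}+\lambda(1-Ew)
\end{equation}
(proof in Section S5).

\medskip
Optimal allocations must therefore solve a two-variable concave problem at each $X_1$, and these problems are linked only through $(U,\lambda)$. If the biomarker has no effect, then $p=\bar p$ and $I=h\Var(X\mid X_1)+\bar p(1-\bar p)\mu^{\otimes2}/\tau$. For a fixed cost, $h$ is largest when cases and controls are equally numerous, as far as their supply permits. This is the balance found by Tao, Zeng and Lin (2020).

\subsection{Misspecified Risk Models}

Correct specification is not needed for consistency and normality at a fixed law. Modify the procedure by replacing $f$ with $X$ whenever $\max_{k\le L}|\Pt(\wt rf_k)|>n^{-1/4}$. In the two-wave design, apply this test to the pilot, with $n_0$ in place of $n$, and keep the decision for the second wave.

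\stmt{Corollary 2} Let $X$ be bounded and satisfy C1. Let $\theta=C^\top\beta$, where $\beta$ is assumed to solve $E\{(Y-p_\beta)X\}=0$. If \eqref{model} holds, Theorems 1 and 2(b) remain true for the modified procedure. If it fails, their statements about limit laws and $\wh\Sigma$ hold at $P$, with $\Phi$ replaced by the single function $rC^\top[E\{p(1-p)XX^\top\}]^{-1}X$ (proof in Section S6).

\medskip
In the second case the variance is the model-free optimum of Wang, Wang and Miao (2023). The transition between the two cases is not uniform; see Lumley (2017) on nearly true models.

\section{Efficiency Comparisons}

We first keep the RMCC design and change only the estimator. Let $w$ be its limiting intensity, and let $\Sigma^{\mathrm{SCIPW}}$ be the limiting covariance in Theorem 1 of Zhang, Mao and Wang (2026).

\stmt{Proposition 1} Let $\theta=\beta$ and $0<\tau<1$. Assume C1, bounded covariates, the RMCC conditions in Section S1 and the conclusion of that theorem. Then $\Sigma^{\mathrm{SCIPW}}\succeq\Sigma(w)$. Suppose further that $X=(1,X_1^\top,X_2)^\top$ with $X_2$ scalar and $\beta_2=0$, that $X_2$ is not a function of $X_1$, and that $E(X_2\mid X_1)$ is not affine. Then the ratio of the SCIPW variance for $\beta_2$ to that of \eqref{est} is at least a positive constant times $1/\tau$ as $\tau\to0$ (proof in Section S6).

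\medskip
We next ask what matching itself costs. Call an intensity \emph{matched} if, for some function $\ell(X_1)$,
\[
w_1\bar p=\min(\ell,\bar p/\tau),\qquad w_0(1-\bar p)=\min\{\ell,(1-\bar p)/\tau\}.
\]
It takes equally many cases and controls at each $X_1$ until one group is exhausted.

\stmt{Proposition 2} Assume C1, C2 and $\tau>0$. The infimum of $\tr\Sigma(w,\phi)$ over $\phi\in\Phi$ and matched $w\in\W$ is at most $2V^*$. No smaller constant is valid for all populations and budgets (proof in Section S6).

\medskip
The bound concerns the best choice of $\ell$. It gives no such guarantee for a particular allocation across risk strata.

\section{Discussion}

Theorem 2 settles the joint choice of design and estimator to first order for every positive sampling fraction. It shows that efficiency requires calibrating model residuals as well as Phase I totals, and that a pilot of negligible relative size is enough to learn the design.

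Three limitations remain. First, when $\tau=0$ the lower bound assumes bounded covariates and either $N=o(n^2)$ or a nondegenerate biomarker effect at each $X_1$. We do not know the exact bound without these conditions, although the upper bound does not use them. Second, uniformity is local, and the disease prevalence is held fixed. Third, the choice $L=\lceil\log n\rceil$ was made to obtain a proof without smoothness of conditional moments. We have run no simulations, and tuning for moderate samples needs separate study.

\section*{Supplementary Materials}

\subsection*{S1. Regularity Conditions and Notation}

We write $\eta_n$ for any quantity that is $O_p(n^{-\epsilon})$ for some $\epsilon>0$. A \emph{polylogarithmic} quantity is bounded by a fixed power of $L$, with probability tending to one if it is random. Its product with $\eta_n$ is again $\eta_n$. Unsubscripted expectations of functions of one subject refer to $P$. We also put $\sigma_\phi^2=\tr\Var(\phi\mid Z)$ and $V(w,\phi)=\tr\Sigma(w,\phi)$.

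\begin{enumerate}
\item[\textbf{C1.}] $E\|X\|^2<\infty$ and $E(XX^\top)$ is nonsingular.
\item[\textbf{C2.}] For some $\alpha\in(0,1]$, the following hold as $t\downarrow0$. If $\mathrm{PPV}_c$ is a target and $k=\operatorname{logit}c$, then $\Pr(p>c)>0$, $\Pr(|\beta^\top X-k|\le t\|X\|)=O(t^\alpha)$, and $b\mapsto\Pr(b^\top X>k)$ has a linear expansion at $\beta$ with remainder $O(\|b-\beta\|^{1+\alpha})$. If AUC is a target, then $\Pr\{X\ne X^*,\ |\beta^\top(X-X^*)|\le t\|X-X^*\|\}=O(t^\alpha)$.
\item[\textbf{C3.}] Given the Phase I data, the $\delta_i$ are independent of the biomarkers, are pairwise nonpositively correlated and have means $\tau_Nw_i$. The event $\mathcal E_n=\{\min_iw_i\ge1/L\}$ has probability tending to one. There are nonrandom $w_n$ with $1/L\le w_n\le1/\tau_N$ and $N^{-1}\sum_i|w_i^{-1}-w_n(Z_i)^{-1}|=\eta_n$.
\item[\textbf{C4.}] $X$ is bounded, and either $N=o(n^2)$ or $\Var(p\mid X_1)$ is bounded away from zero.
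\end{enumerate}
Under C1, the probability bounds in C2 hold with $\alpha=2/3$ if $\beta^\top X$ has a bounded density, by truncating $\|X\|$ at $t^{-1/3}$. The conditions of Zhang, Mao and Wang (2026) appear in a supplement that we have not seen, and we do not compare them with ours.

\emph{RMCC conditions.} Suppose that $(1,X_1^\top)^\top$ satisfies C1 and that the limiting Phase I linear score has a bounded density. Suppose that its density among cases is bounded away from zero near the cutpoints. Suppose also that the capping and redistribution rule gives positive shares of the budget that, up to rounding, are Lipschitz in the stratum proportions, the mean absolute residuals and $\tau_N$.

The working coefficients are then $\sqrt N$-consistent. All but a fraction $\eta_n$ of subjects have $\|X_1\|\le N^{1/4}$, and their fitted scores are within $O_p(N^{-1/4})$ of the limiting scores. Hence the cutpoints, the stratum proportions and the mean residuals have errors $\eta_n$, and only a fraction $\eta_n$ of subjects change stratum. So C3 and the hypothesis of Theorem 1 hold, with $w_n$ the population allocation at $\tau_N$.

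\emph{The functions $\kappa$.} Put $\gamma=E(|p-p^*|\mid X)$, $\Delta=E\gamma$ and $v=(Ep)(1-Ep)$. Then
\[
\kappa_{\mathrm{PPV}}=\frac{(p-\mathrm{PPV}_c)1(p>c)}{\Pr(p>c)},\qquad
\kappa_{\mathrm{AUC}}=\frac{\gamma-\Delta}{2v}-\frac{\Delta(1-2Ep)(p-Ep)}{4v^2}.
\]

\emph{The matrix $\Sigma(w)$.} The matrix $\Sigma(w,\phi)$ is the Gram matrix of the coordinates of $\phi$ under a semi-inner product on $L^2(P)$. Each coordinate ranges over a translate of the same linear space. In the Hilbert completion, project each translate orthogonally to that space, and let $\Sigma(w)$ be the Gram matrix of the projections. By Pythagoras, $\Sigma(w,\phi)\succeq\Sigma(w)$ for all $\phi\in\Phi$, and $\inf_\phi V(w,\phi)=\tr\Sigma(w)$. Replacing $\theta$ by $B\theta$ replaces $\Sigma(w)$ by $B\Sigma(w)B^\top$.

\subsection*{S2. Preliminary Expansions}

In this section the data come from a local sequence $P_n$, and C1--C3 hold. For a function $\psi(y,x_1,x_2)$, put $\|\psi\|_*^2=\int\max_y\|\psi\|^2\,dG$.

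\stmt{Lemma 1} For nonrandom $\psi$, which may depend on $n$,
\[
|(P_n-P)\psi|=O(n^{-1/2}\|\psi\|_*),\qquad
E_{P_n}\bigl[1_{\mathcal E_n}\{(\Pt-P)\psi\}^2\bigr]=O(L\|\psi\|_*^2/n).
\]
The second bound also holds for $\Pb$. Moreover, $\wt\beta-\beta=O_p(\sqrt{L/n})$.

\pf The first bound follows from the Cauchy--Schwarz inequality and $|p_b-p|\le\|b-\beta\|\|X\|$. A positive semidefinite matrix $S$ with nonpositive off-diagonal entries satisfies $x^\top Sx\le2\sum_iS_{ii}x_i^2-|x|^\top S|x|\le2\sum_iS_{ii}x_i^2$, where $|x|$ is taken coordinatewise. So, given all cohort values, $(\Pt-\Pb)\psi$ is centered and
\begin{equation}\label{designvar}
n\Var\{(\Pt-\Pb)\psi\mid\text{cohort}\}\le2N^{-1}\sum_i(w_i^{-1}-\tau_N)\psi_i^2 .
\end{equation}
Also, $(\Pb-P_n)\psi$ has variance at most $2\|\psi\|_*^2/N$. Adding the three contributions gives the second bound.

The weighted log-likelihood is concave, and its gradient at $\beta$ is $\Pt(rX)=O_p(\sqrt{L/n})$. Choose $K$ with $E\{XX^\top1(\|X\|\le K)\}$ nonsingular. For $\|b-\beta\|\le1$, the negative Hessian exceeds a positive multiple of $\Pt\{XX^\top1(\|X\|\le K)\}$, which converges to that matrix. The rate follows, and rounding does not change it. \qed

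Since $\Pt1=1+O_p(\sqrt{L/n})$, the same moment bound holds for $\wt G-G$ on the event $\mathcal E_n\cap\{\Pt1\ge1/2\}$. With probability tending to one, $\wt\beta$ belongs to the nonrandom set of $O(L^d)$ grid points within $L/\sqrt n$ of $\beta$. Let $D=E\{p(1-p)Xf^\top\}$.

\stmt{Lemma 2} Let $B_n$ be a nonrandom set of polylogarithmic size within $2n^{-1/4}$ of $\beta$. For $F=\wt G$ or $F=G_n$, uniformly over $b\in B_n$,
\begin{equation}\label{expand}
\theta(b,F)=\theta+\dot\theta^\top(b-\beta)+F\kappa+O(\|b-\beta\|^{1+\alpha/2})+n^{-1/2}\eta_n .
\end{equation}
Further, $\wt{\dot\theta}-\dot\theta$, $\wt D-D$ and $\Pt\|\wt\kappa-\kappa\|$ are all $\eta_n$, and $\sup\|\wt\kappa\|=O_p(1)$.

\pf There is nothing to prove in \eqref{expand} for the coefficients. Put $t=\|b-\beta\|$. Let $\psi_b$ be any of $p_b$, $(p_b-c)_+$, $1(p_b>c)$ and $\gamma_b=E(|p_b-p_b^*|\mid X)$, as needed for the target. By C1 and C2, $\|\psi_b-\psi_\beta\|_*=O(t^{\alpha/2})$. Lemma 1 and a union bound give
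\[
F\psi_b=G\psi_b+(F-G)\psi_\beta+n^{-1/2}\eta_n .
\]

Each $G\psi_b$ has a linear expansion with remainder $O(t^{1+\alpha/2})$. For $p_b$ this is Taylor's theorem, and for the indicator it is C2. Replacing $(p_b-c)_+$ by $(p_b-c)1(p>c)$ costs at most $t\|X\|1(|\beta^\top X-k|\le t\|X\|)$. Replacing $|p_b-p_b^*|$ by $(p_b-p_b^*)\operatorname{sign}(p-p^*)$ costs at most $t\|X-X^*\|$, and only on the event in the AUC part of C2. Both errors have mean $O(t^{1+\alpha/2})$ by Cauchy--Schwarz, and both replacements have means that are twice differentiable in $b$ with bounded second derivatives.

The identity $|x-y|=\int_0^1\{1(x\le u)-1(y\le u)\}^2du$ on $[0,1]^2$ gives
\[
\iint|p_b-p_b^*|\,dF\,dF=G\gamma_b+2(F-G)\gamma_b-2\int_0^1\{(F-G)1(p_b\le u)\}^2\,du .
\]
By Lemma 1, the last term is $n^{-1/2}\eta_n$ uniformly on $B_n$. PPV and AUC are smooth functions of the averages just expanded, which proves \eqref{expand}.

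Apply \eqref{expand} at the possible values of $\wt\beta$ and at their coordinate shifts by $n^{-1/4}$. Differencing gives the claim for $\wt{\dot\theta}$. The claim for $\wt D$ follows from Lemma 1 and $\Pt\|X\|^2=O_p(1)$. The scalars in $\wt\kappa$ have errors $\eta_n$ by the expansions above, and $\Pt|\wt p-p|=\eta_n$. With probability tending to one,
\[
\Pt|1(\wt p>c)-1(p>c)|\le\Pt1(|\beta^\top X-k|\le L\|X\|/\sqrt n)=\eta_n .
\]
Finally, $|\wt\gamma-\gamma|\le|\wt p-p|+\wt G|\wt p-p|+\int_0^1|(\wt G-G)1(p\le u)|\,du$. These bounds prove the claims for $\wt\kappa$. \qed

We will use one more fact. For bounded $\psi$ and bounded $\omega(Z)\ge0$,
\begin{equation}\label{tv}
E(\omega\sigma_\psi^2)=\min\bigl\{E(\omega\|\psi-m(Z)\|^2):\ \sup\|m\|\le\sup\|\psi\|\bigr\}.
\end{equation}
Hence replacing $P$ by $P_n$ changes this quantity by $O(n^{-1/2}\sup\omega\,\sup\|\psi\|^2)$. The same holds for conditional covariance matrices, by polarization.

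\subsection*{S3. Proof of Theorem 1}

Let $R_n(\xi,\zeta;w)$ be the population version of \eqref{crit}, with $E$, $\tau_N$ and $\phi_\xi=\kappa+r\xi^\top f$. Let $R_n^*(w)$ be its minimum subject to $D\xi=\dot\theta$.

If $u^\top E\{p(1-p)Xf_k\}=0$ for every $k$, then $u=0$ by density and C1. Since $DD^\top$ increases with $L$, its smallest eigenvalue is eventually bounded away from zero. In particular, the constraint is eventually feasible.

Let $(\xi_n,\zeta_n)$ be the minimizer at $w_n$, and put $\phi_n=\phi_{\xi_n}\in\Phi$. Let $\Sigma_n$ be $\Sigma(w_n,\phi_n)$ computed with $\tau_N$ in place of $\tau$. Conditioning on $Z$ shows that
\begin{equation}\label{excess}
R_n^*(w_n)\ge\tr\Sigma_n+e_n,\qquad e_n=E\{(w_n^{-1}-\tau_N)\|m_{\phi_n}-\zeta_n^\top g\|^2\}\ge0 .
\end{equation}

\stmt{Lemma 3} Assume C1--C3 along a local sequence, $\tr\Sigma_n=O(1)$ and $e_n\to0$. Then the bounded-Lipschitz distance between $N(0,\Sigma_n)$ and the law of $\sqrt n\{\wh\theta-\theta(P_n)\}$ tends to zero, and $\wh\Sigma-\Sigma_n=o_p(1)$.

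\pf \emph{Coefficients.} The coefficients of the quadratics $\wt R$ and $R_n$ differ by $\eta_n$. To see this, replace $(\wt\kappa,\wt r)$ by $(\kappa,r)$ using Lemmas 1 and 2, then $w_i^{-1}$ by $w_n^{-1}$ using C3, and then $\Pt$ by $P$ using Lemma 1. The constraints differ by $\eta_n$ by Lemma 2.

The minimizer of $x^\top Jx/2+b^\top x$ subject to $Bx=c$ is
\[
-J^{-1}b+J^{-1}B^\top(BJ^{-1}B^\top)^{-1}(c+BJ^{-1}b).
\]
Here the penalty gives $J\succeq2L^{-2}\,\mathrm{Id}$, and $BB^\top$ has eigenvalues bounded away from zero. All matrices and inverses in the formula thus have polylogarithmic norm. Consequently $\xi_n$, $\zeta_n$ and $\sup\|\phi_n\|$ are polylogarithmic. The two minimizers differ by $\eta_n$, as do the two minimum values. The same replacements and $e_n\to0$ give $\wh\Sigma-\Sigma_n=o_p(1)$.

\emph{Linearization.} Taylor expansion at $\wt\beta$ and the constraint $\wt D\wh\xi=\wt{\dot\theta}$ give
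\[
\wh\xi^\top\Pt(\wt rf)=\wh\xi^\top\Pt(rf)-\dot\theta^\top(\wt\beta-\beta)+n^{-1/2}\eta_n .
\]
The term in $\wt\beta-\beta$ cancels the one in \eqref{expand}. Since $E(rf)=0$, both $\Pt(rf)$ and $(\Pt-\Pb)g$ are polylogarithmic multiples of $n^{-1/2}$. Therefore
\[
\wh\theta-\theta=\Pt\phi_n-\zeta_n^\top(\Pt-\Pb)g+n^{-1/2}\eta_n .
\]
Similarly, \eqref{expand} at $(\beta_n,G_n)$ and $D\xi_n=\dot\theta$ give $\theta(P_n)-\theta=P_n\phi_n+n^{-1/2}\eta_n$. With $m=E_{P_n}(\phi_n\mid Z)$, we obtain
\begin{equation}\label{three}
\sqrt n\{\wh\theta-\theta(P_n)\}=\sqrt n\,\Pt(\phi_n-m)+\sqrt n(\Pb-P_n)m+\sqrt n(\Pt-\Pb)(m-\zeta_n^\top g)+\eta_n .
\end{equation}

\emph{Limit law.} By \eqref{tv}, $e_n$ and $\Sigma_n$ change by $\eta_n$ when computed under $P_n$. By \eqref{designvar} and C3, the third term of \eqref{three} has conditional second moment at most $2e_n+\eta_n$, so it is negligible.

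Given the Phase I data and the indicators, the first term is a sum of independent centered vectors of size $\eta_n$ uniformly. Its conditional covariance is
\[
\Pt\{\Var_{P_n}(\phi_n\mid Z)/w_i\}=E\{\Var(\phi_n\mid Z)/w_n\}+\eta_n .
\]
The second term depends only on Phase I data. It is an independent sum with uniformly small summands and covariance $\tau_NE(m_{\phi_n}^{\otimes2})+\eta_n$. Apply the Lindeberg theorem conditionally to the first term and unconditionally to the second. Multiplying the characteristic functions proves the claim. \qed

\stmt{Lemma 4} If $w$ is bounded away from zero, $\tau_Nw_n\le1$ and $w_n/w\to1$ uniformly, then $\limsup_nR_n^*(w_n)\le\tr\Sigma(w)$.

\pf Take $\phi=\kappa+rA\in\Phi$. Approximate $A$ in $L^2\{p(1-p)\,dG\}$ by a finite combination of the $f_k$. The constraint is continuous in this norm, and the span of finitely many $f_k$ maps onto $\mathbb R^d$ under it. A small correction therefore restores the constraint exactly. By martingale convergence, $m_\phi$ is approximated in $L^2$ by a step function on one fixed partition. For these fixed approximants, $\|\xi\|^2+\|\zeta\|^2=O(L)$, so the penalty vanishes. Since $1/w$ is bounded, the limit of $R_n$ is arbitrarily close to $V(w,\phi)$. \qed

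Under the hypothesis of Theorem 1, $\Sigma_n\succeq\{1-o(1)\}\Sigma(w,\phi_n)\succeq\{1-o(1)\}\Sigma(w)$. Together with \eqref{excess} and Lemma 4, this forces $e_n\to0$ and $\Sigma_n\to\Sigma(w)$. Lemma 3 with $P_n=P$ proves the theorem. \qed

\subsection*{S4. Proofs of Theorem 2 and Corollary 1}

\subsubsection*{Attainment}

Write $V^*(\tau)$ to show the dependence on $\tau$. This function is nondecreasing. Rescaling $w$ shows that $V^*(\tau')\ge(\tau'/\tau)V^*(\tau)$ when $0<\tau'<\tau$. Hence $\liminf V^*(\tau')\ge V^*(\tau)$ as $\tau'\to\tau$.

Take $(w,\phi)$ nearly optimal in \eqref{V}. Replace $w$ by $(1-2\epsilon)w+\epsilon$, which multiplies $V$ by at most $(1-2\epsilon)^{-1}$. Then replace it by its conditional expectation on a sufficiently fine fixed partition, using the value $\epsilon$ on null strata. By dominated convergence, we obtain a step function $w^\circ\ge\epsilon$ with
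\[
Ew^\circ\le1-\epsilon,\qquad \tau w^\circ\le1-\epsilon,
\]
and with $\tr\Sigma(w^\circ)$ as close to $V^*$ as we wish. It is feasible in Step 2 with probability tending to one.

In this proof, $R_n^*$ and $\Sigma_n$ are computed with $\tau'$. The pilot is a design with unit weights, so Lemmas 1 and 2 and the first part of the proof of Lemma 3 apply to it. A feasible $w$ enters the criterion only through at most $L$ numbers $w_j^{-1}\le L$. Hence the pilot minimum over $(\xi,\zeta)$ differs from $R_n^*(w)$ by $\eta_n$, uniformly over feasible $w$. Thus $R_n^*(\wh w)\le R_n^*(w^\circ)+\eta_n$ with probability tending to one, and Lemma 4 gives
\[
R_n^*(\wh w)\le V^*+o_p(1).
\]

The pilot, nonpilot and population stratum proportions differ by $\eta_n$, which is smaller than the slack in Step 2. With probability tending to one, therefore, $E\wh w\le1$ and $\sum_j\wh w_jN_j\le N'$. The second inequality means that Step 3 does not use its fallback. Rounding can only increase the intensities, and contributes at most $L^3/n'$ to the average in C3.

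Condition on the pilot. The remaining subjects then satisfy C3 with $w_n=\wh w$. Since $E\wh w\le1$, we have $\tr\Sigma_n\ge V^*(\tau')$. By \eqref{excess}, $e_n\to0$ and $\tr\Sigma_n\to V^*$ in probability. Choose sets of pilot values, with probability tending to one, on which all these convergences are uniform. Lemma 3 applies to every sequence of values from these sets, and $n'/n\to1$.

This proves the distributional claims. It also bounds the limit superior of the truncated risk by $V^*$ along every local sequence. Taking a nearly worst sequence in $\mathcal N_n(H)$ proves part (b).

\subsubsection*{A least favorable direction for all designs}

We may assume $V^*>0$.

\stmt{Lemma 5} There is $s=rU^\top X+a(X_1,X_2)\in L^2(P)^q$, with $Ea=0$, for which the matrix $\Gamma=\dot\theta^\top U+E(\kappa a^\top)$ has trace $\sqrt{V^*}$ and the following holds. If $\tau>0$, then
\begin{equation}\label{J}
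\tau^{-1}E\|m_s\|^2+E(w\sigma_s^2)\le1\qquad\text{for all }w\in\W .
\end{equation}
If $\tau=0$, then $m_s=0$ and $\sigma_s^2\le1$ almost surely.

\pf On $L^2(P)^q$, put $Q(\phi)=\inf_{w\in\W}V(w,\phi)$. The function $V$ is jointly convex in $(w,\phi)$, so $Q$ is convex. It is also homogeneous of degree two. Hence $\sqrt Q$ is a seminorm, and taking $w=1$ shows that it is dominated by the $L^2$ norm.

Write $\Phi=\phi^0+\Phi_0$, with $\Phi_0$ a linear space. The linear functional $\lambda\phi^0+\psi\mapsto\lambda\sqrt{V^*}$, $\psi\in\Phi_0$, is dominated by $\sqrt Q$. By the Hahn--Banach and Riesz theorems, there is $s\in L^2(P)^q$ with
\[
s\perp\Phi_0,\qquad E(s^\top\phi^0)=\sqrt{V^*},\qquad E(s^\top\phi)\le\sqrt{Q(\phi)}\quad\text{for all }\phi .
\]
Because $Y$ is binary, $s=a+rB$ for functions $a$ and $B$ of the covariates. Orthogonality to $\Phi_0$ forces $B=U^\top X$. Then $E(s^\top\phi^0)=\tr\Gamma$.

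If $\tau>0$, take $\phi=m_s/\tau+w(s-m_s)$. Both $E(s^\top\phi)$ and $V(w,\phi)$ equal the left side of \eqref{J}. That quantity is thus at most its own square root, which proves \eqref{J}. Centering $a$ preserves \eqref{J} and $\Gamma$.

If $\tau=0$, the choice $\phi=m_s$ has $Q(\phi)=0$, so $m_s=0$ and $Ea=0$. The choice $\phi=ws$ then gives $E(w\sigma_s^2)\le1$ for every bounded $w\ge0$ with $Ew\le1$. Hence $\sigma_s^2\le1$ almost surely. \qed

\subsubsection*{Information along the submodel}

Suppose first that $\tau>0$ or $N=o(n^2)$, and put $K=N^{1/4}=o(\sqrt n)$. Let $a_K$ be $a1(\|a\|\le K)$ minus its mean. For $t\in T_n=[-H/\sqrt n,H/\sqrt n]^q$, define $P_t$ by
\[
\beta_t=\beta+Ut,\qquad dG_t=(1+t^\top a_K)\,dG .
\]
Since $\sup|t^\top a_K|\to0$, these laws eventually lie in $\mathcal N_n(H')$ for a fixed $H'$. By \eqref{expand}, $\theta(P_t)=\theta+\Gamma t+o(n^{-1/2})$ uniformly on $T_n$. The full-data score is
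\[
s_t=(Y-p_{\beta_t})U^\top X+a_K/(1+t^\top a_K).
\]
Let $m_t$ and $\sigma_t^2$ be its conditional mean and the trace of its conditional variance given $Z$, under $P_t$.

Under a sequential design, the selection probabilities do not involve $t$. The observed likelihood is continuously differentiable in $t$, with score
\[
\sum_im_t(Z_i)+\sum_i\delta_i\{s_{t,i}-m_t(Z_i)\}.
\]
Listed in order of selection, the terms of the second sum are martingale differences with respect to a filtration that starts with the Phase I data. The observed Fisher information $\mathcal I(t)$ therefore satisfies
\begin{equation}\label{info}
n^{-1}\tr\mathcal I(t)=\tau_N^{-1}E_t\|m_t\|^2+E_t(w_t\sigma_t^2),\qquad
w_t(z)=n^{-1}\sum_iP_t(\delta_i=1\mid Z_i=z).
\end{equation}
Here $0\le w_t\le1/\tau_N$ and $E_tw_t\le1$. We claim that \eqref{info} is at most $1+o(1)$, uniformly on $T_n$.

\emph{Case $\tau>0$.} By dominated convergence, $\|s_t-s\|_*\to0$ uniformly on $T_n$. Viewed as a function of $s_t$, the square root of \eqref{info} is a seminorm bounded by $(2/\tau_N)^{1/2}\|\cdot\|_*$. We may thus replace $s_t$ by a fixed bounded approximation $s^\circ$ of $s$, at arbitrarily small cost. For $s^\circ$, the expression equals
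\[
\tau_N^{-1}E_t\|s^\circ\|^2-E_t\{(\tau_N^{-1}-w_t)\tr\Var_t(s^\circ\mid Z)\},
\]
and \eqref{tv} allows us to replace $P_t$ by $P$. Returning to $s$ shows that \eqref{info} is at most $\tau^{-1}E\|m_s\|^2+E(w_t\sigma_s^2)+o(1)$. Finally, $\{1-o(1)\}w_t\in\W$, so \eqref{J} proves the claim.

\emph{Case $\tau=0$ and $N=o(n^2)$.} Now $X$ is bounded and $E(\|s\|^2\mid Z)\le1$, so $E(\|a\|^2\mid Z)$ is bounded. Put $s^K=rU^\top X+a_K$. Then $E(s^K\mid Z)=O(1/K)$. For large $K$, also $\|s^K\|\le\|s\|+O(1/K)$ pointwise, because $\|a\|>K$ implies $\|s\|\ge\|rU^\top X\|$.

The ratio $\rho_t=dP_t/dP$ tends to one uniformly, and
\[
\partial_t\rho_t=\rho_ts_t=s^K+O\{\|t\|(1+\|a_K\|)\}.
\]
Consequently, uniformly in $Z$ and $t$,
\begin{equation}\label{small}
E(\partial_t\rho_t\mid Z)=O(K^{-1}+n^{-1/2}),\qquad
\sigma_t^2\le\frac{E(\rho_t\|s_t\|^2\mid Z)}{E(\rho_t\mid Z)}\le1+o(1).
\end{equation}
The first bound also holds for $m_t=E(\partial_t\rho_t\mid Z)/E(\rho_t\mid Z)$. The first term of \eqref{info} is therefore $O(\sqrt N/n+N/n^2)=o(1)$, and the second is at most $1+o(1)$.

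\emph{Case $\tau=0$ and $\Var(p\mid X_1)$ bounded away from zero.} Use $K=n^{1/4}$, so that \eqref{small} still holds. Add $c_0(t,X_1)+c_1(t,X_1)(p-\bar p)$ to $dG_t/dG$, choosing $c_0$ and $c_1$ to make $E(\rho_t\mid Y=y,X_1)=1$ for $y=0,1$. These are two linear equations. Their coefficients have bounded derivatives in $t$, and their determinant has absolute value $\Var(p\mid X_1)+O(\|t\|)$. By \eqref{small}, their right sides are $o(\|t\|)$ with derivatives $o(1)$, uniformly. The same is therefore true of $c_0$ and $c_1$. The expansion of $\theta(P_t)$ and the bound on $\sigma_t^2$ are unaffected. The law of $Z$ is now free of $t$, so $m_t=0$ and the claim holds for any $N$.

\subsubsection*{Completion of the lower bound}

Give the coordinates of $t$ independent priors on $T_n$, proportional to $\cos^2\{\pi\sqrt n\,t_j/(2H)\}$. Each has Fisher information $\pi^2n/H^2$. Let $S$ be the gradient in $t$ of the log joint density of $t$ and the data. For a bounded statistic $T$, integration by parts gives $E\{(T-\Gamma t)^\top S\}=\tr\Gamma$, where the expectation includes the prior. By Cauchy--Schwarz and \eqref{info},
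\[
nE\|T-\Gamma t\|^2\ge\frac{V^*}{1+o(1)+q\pi^2/H^2}.
\]
Take $T$ to be the projection of $\check\theta-\theta$ on the convex set $\Gamma T_n$. For $M\ge4qH^2\|\Gamma\|^2$,
\[
n\|T-\Gamma t\|^2\le\min\{n\|\check\theta-\theta-\Gamma t\|^2,M\}\le\min\{n\|\check\theta-\theta(P_t)\|^2,M\}+o(1).
\]
Hence $\liminf_n\mathcal R_n(H',M)\ge V^*/(1+q\pi^2/H^2)$. Letting $H\to\infty$ proves part (a). \qed

\noindent\emph{Proof of Corollary 1.} The set in the corollary is convex, because $\Sigma(w,\phi)$ is jointly matrix-convex. It is stable under adding positive semidefinite matrices. If $S$ lies outside its closure, separation gives $B\succeq0$ with $\tr(BS)<\inf_{w\in\W_+}\tr\{B\Sigma(w)\}$. The right side is $V^*$ for the target $B^{1/2}\theta$. The estimator $B^{1/2}\check\theta$ has limiting truncated risk at most $\tr(BS)$, contradicting Theorem 2(a). \qed

\subsection*{S5. Proof of Theorem 3}

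Consider one coordinate $\phi=rA$. Put $B=p(1-p)A$ and $e=E(B\mid X_1)$. Then $m_\phi$ equals $e/\bar p$ for cases and $-e/(1-\bar p)$ for controls, and $E(\phi^2/w\mid X_1)=E(B^2/h\mid X_1)$. Write $B=B_0+he/\bar h$, so that $E(B_0\mid X_1)=0$. The conditional contribution to $V(w,\phi)$ is
\[
E(B^2/h\mid X_1)+e^2\Bigl\{\frac{\tau}{\bar p(1-\bar p)}-\frac1{w_1\bar p}-\frac1{w_0(1-\bar p)}\Bigr\}
=E(B_0^2/h\mid X_1)+\nu e^2 .
\]
Since $h$ is concave in $p$, Jensen's inequality gives $\nu>0$. Also, $E(BX\mid X_1)=E\{B_0(X-\mu)\mid X_1\}+e\mu$.

Completing squares shows that the maximum over $B$ of $2u^\top E(BX\mid X_1)$ minus this contribution is $u^\top I(w\mid X_1)u$. It is attained at
\[
B=h\,u^\top\{X-\mu+\mu/(\bar h\nu)\},\qquad\text{where}\quad E(BX\mid X_1)=I(w\mid X_1)u .
\]
Joint convexity of the contribution in $(B,w)$ implies that $u^\top Iu$ is concave in $w$. If $\epsilon\le w\le1/\tau$, the contribution lies between $\tau E(\phi^2\mid X_1)$ and $\epsilon^{-1}E(\phi^2\mid X_1)$. So the maximizer gives a square-integrable $\phi$, and
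\begin{equation}\label{sandwich}
\epsilon\,E\{p(1-p)XX^\top\mid X_1\}\preceq I(w\mid X_1)\preceq\tau^{-1}E\{p(1-p)XX^\top\mid X_1\}.
\end{equation}
Taking $u=\{EI\}^{-1}c$ shows that the minimum of $V$ subject to $E(BX)=c$ is $c^\top\{EI\}^{-1}c$. Polarization gives the formula for $\Sigma(w)$.

On the convex set of intensities $w\le1/\tau$ that are bounded away from zero, define
\[
\Lambda(w;U,\lambda)=2\tr(C^\top U)-\lambda-E\Psi_{U,\lambda}(w\mid X_1).
\]
Its supremum over $U$ and $\lambda\ge0$ is $\tr\Sigma(w)$ if $Ew\le1$, and is infinite otherwise. By the first replacement of $w$ in Section S4, $\inf_w\sup_{U,\lambda}\Lambda=V^*$.

We use the lopsided minimax theorem (Aubin and Ekeland, 1984, Chapter 6). It states that $\inf_w\sup_y\Lambda=\max_y\inf_w\Lambda$ on convex sets, provided that $\Lambda$ is convex in $w$, is concave and upper semicontinuous in $y$, and has compact upper level sets in $y$ for at least one $w$. Here $y=(U,\lambda)$, and $w\equiv1/2$ gives compactness by \eqref{sandwich}.

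It remains to take the supremum over $w$ inside the expectation. The function $\Psi$ is continuous in $(w_0,w_1)$ and is dominated by an integrable function, by \eqref{sandwich}. Choose the best of finitely many rational pairs at each $X_1$, and let the finite set increase. This proves \eqref{dual}. Inequality \eqref{regret} is a rearrangement of $\tr\Sigma(w)\ge\Lambda(w;U,\lambda)+\lambda(1-Ew)$. \qed

\subsection*{S6. Remaining Proofs}

\noindent\emph{Proof of Corollary 2.} Under \eqref{model}, including along local sequences, $\max_k|\Pt(\wt rf_k)|$ is a polylogarithmic multiple of $n^{-1/2}$. So $f$ is retained with probability tending to one. If the model fails, density gives a fixed $k$ with $E(rf_k)\ne0$. So $f$ is replaced by $X$ with probability tending to one. The same holds for the pilot test.

At a fixed $P$, Lemmas 1--3 use the model only through $E(rX)=0$ and $E(rf)=0$. Both hold when $f=X$, by the definition of $\beta$. The constraint then forces $\xi=D^{-1}C$, so $\phi_n$ is the stated function and Lemma 4 only needs to approximate $m_\phi$. The arguments of Section S3 and of the attainment part of Section S4 now apply with this one-element set $\Phi$. \qed

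\noindent\emph{Proof of Proposition 1.} Let $\wh h$ be $h$ computed with the realized stratum intensities. Let $p^{\mathrm{off}}=w_1p/\{w_1p+w_0(1-p)\}$ be the SCIPW risk with its offset, evaluated at $\beta$. As in the conditional likelihood of Breslow and Cain (1988), direct calculation gives
\[
w_i(Y_i-p_i^{\mathrm{off}})X_i=r_i\wh A_i,\qquad \wh A=\wh hX/\{p(1-p)\}.
\]
The SCIPW estimating function at $\beta$, divided by $n$, is thus $\Pt(Fr\wh A)$. Its calibration factor is $F=1-\wh u^\top(\Pt\wh u^{\otimes2})^{-1}(\Pt-\Pb)\wh u$, where $\wh u$ is the fitted Phase I score.

Let $A$ and $u$ be the limits of $\wh A$ and $\wh u$. By \eqref{designvar}, $(\Pt-\Pb)\{r(\wh A-A)\}$ and $(\Pt-\Pb)(\wh u-u)$ are $o_p(n^{-1/2})$. So is $\Pb\{r(\wh A-A)\}$. Indeed, the strata are slabs and the intensities are finitely many numbers, so $r\wh A$ lies with probability tending to one in a Donsker class of centered functions, and Lemma 19.24 of van der Vaart (1998) applies. The derivative of the estimating function converges to $-E(hXX^\top)$. Hence, for a bounded function $\psi(Z)$,
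\[
\wh\beta^{\mathrm{SCIPW}}-\beta=\Pt\phi-(\Pt-\Pb)\psi+o_p(n^{-1/2}),\qquad \phi=\{E(hXX^\top)\}^{-1}rA\in\Phi .
\]

Decompose this as in \eqref{three}, working on $\mathcal E_n$. The three terms are tight, so they converge jointly along a subsequence. By the conditional limit theorem in Lemma 3, the first is independent of the others in the limit. The third is centered given Phase I and bounded in $L^2$. The second is a function of Phase I and bounded in $L^4$. Their limits are therefore uncorrelated. Thus $\Sigma^{\mathrm{SCIPW}}\succeq\Sigma(w,\phi)\succeq\Sigma(w)$.

Now let $\beta_2=0$, so that $h$ depends only on $X_1$. Let $X_2^\perp$ be the residual of the $h$-weighted linear regression of $X_2$ on $(1,X_1)$. Put
\[
S=E\{h\Var(X_2\mid X_1)\}>0,\qquad
S_1=\min_bE\bigl[p(1-p)\{E(X_2\mid X_1)-b^\top(1,X_1^\top)^\top\}^2\bigr]>0 .
\]
The SCIPW variance for $\beta_2$ is at least the corresponding entry of $E\{\Var(\phi\mid Z)/w\}$, which is $S/[E\{h(X_2^\perp)^2\}]^2$. For small $\tau$ no RMCC capacity constraint binds, so $w$ and this lower bound do not depend on $\tau$. By Theorem 3, the variance of \eqref{est} is $(S+S_1/\tau)^{-1}\le\tau/S_1$. \qed

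\noindent\emph{Proof of Proposition 2.} Given $w\in\W$, take $\ell=\{w_1\bar p+w_0(1-\bar p)\}/2$. The resulting matched intensity costs no more than $w$ and is at least $w/2$ everywhere. So it at most doubles $V(w,\phi)$.

For sharpness, let $X_1$ be constant, let $X=(1,X_2)^\top$ with $X_2$ binary, and let $\theta=\beta_2$. Put $v_y=\Var(X_2\mid Y=y)$, $a_1=w_1\bar p$ and $a_0=w_0(1-\bar p)$. Theorem 3 gives $\Sigma(w)=1/(a_1v_1)+1/(a_0v_0)$, and the budget is $a_0+a_1\le1$. For small $\tau$ no capacity constraint binds. The best matched variance is then $2(v_1^{-1}+v_0^{-1})$, whereas $V^*=(v_1^{-1/2}+v_0^{-1/2})^2$. Their ratio tends to two as $v_0/v_1\to0$. \qed

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Armstrong, T. B. (2022). Asymptotic efficiency bounds for a class of experimental designs. arXiv:2205.02726.

Aubin, J.-P. and Ekeland, I. (1984). \emph{Applied Nonlinear Analysis}. Wiley.

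Breslow, N. E. and Cain, K. C. (1988). Logistic regression for two-stage case-control data. \emph{Biometrika} 75, 11--20.

Breslow, N., McNeney, B. and Wellner, J. A. (2003). Large sample theory for semiparametric regression models with two-phase, outcome dependent sampling. \emph{Annals of Statistics} 31, 1110--1139.

Cao, Y., Haneuse, S., Zheng, Y. and Chen, J. (2023). Two-phase stratified sampling and analysis for predicting binary outcomes. \emph{Biostatistics} 24, 585--602.

Chamberlain, G. (1987). Asymptotic efficiency in estimation with conditional moment restrictions. \emph{Journal of Econometrics} 34, 305--334.

Che, M., Han, P. and Lawless, J. F. (2022). Improving estimation efficiency for two-phase, outcome-dependent sampling studies. arXiv:2212.09817.

Chen, T. and Lumley, T. (2022). Optimal sampling for design-based estimators of regression models. \emph{Statistics in Medicine} 41, 1482--1497.

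Chen, T., Slone, J., Amorim, G., Shaw, P. A., Shepherd, B. E. and Lumley, T. (2026). Generalised raking and stabilised weights for regression modelling in two-phase samples. arXiv:2605.15802.

Chiba, H. and Morikawa, K. (2026). Semiparametric efficient inference under non-informative complex survey designs. arXiv:2609.17288.

Deville, J.-C. and S\"arndal, C.-E. (1992). Calibration estimators in survey sampling. \emph{Journal of the American Statistical Association} 87, 376--382.

Elfving, G. (1952). Optimum allocation in linear regression theory. \emph{Annals of Mathematical Statistics} 23, 255--262.

Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1, 59--79.

Kluger, D. M. and Bates, S. (2026). M-estimation under two-phase multiwave sampling with applications to prediction-powered inference. arXiv:2602.16933.

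Li, J. and Simchi-Levi, D. (2026). Semiparametric efficiency in sequential experiments: characterization and design via average propensity. arXiv:2606.31190.

Lotspeich, S. C., Amorim, G., Shaw, P. A., Tao, R. and Shepherd, B. E. (2021). Optimal multi-wave validation of secondary use data with outcome and exposure misclassification. arXiv:2108.13263.

Lumley, T. (2017). Robustness of semiparametric efficiency in nearly-true models for two-phase samples. arXiv:1707.05924.

McIsaac, M. A. and Cook, R. J. (2015). Adaptive sampling in two-phase designs: a biomarker study for progression in arthritis. \emph{Statistics in Medicine} 34, 2899--2912.

Robins, J. M., Rotnitzky, A. and Zhao, L. P. (1994). Estimation of regression coefficients when some regressors are not always observed. \emph{Journal of the American Statistical Association} 89, 846--866.

Scott, A. J. and Wild, C. J. (1997). Fitting regression models to case-control data by maximum likelihood. \emph{Biometrika} 84, 57--71.

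Tao, R., Zeng, D. and Lin, D.-Y. (2017). Efficient semiparametric inference under two-phase sampling, with applications to genetic association studies. \emph{Journal of the American Statistical Association} 112, 1468--1476.

Tao, R., Zeng, D. and Lin, D.-Y. (2020). Optimal designs of two-phase studies. \emph{Journal of the American Statistical Association} 115, 1946--1959.

van der Vaart, A. W. (1998). \emph{Asymptotic Statistics}. Cambridge University Press.

Wang, R., Wang, Q. and Miao, W. (2023). A maximin optimal approach for sampling designs in two-phase studies. arXiv:2312.10596.

Zhang, J., Mao, F. and Wang, L. (2026). Risk-matched case-control sampling and semiparametric weight calibration for efficient biomarker assessment with binary outcomes. arXiv:2611.08238.

Zou, J., Daniels, L. B., Messer, K. and Rabinowitz, D. (2022). Optimal designs of two-phase case-control studies for general predictor effects. arXiv:2211.05937.

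\endgroup
\end{document}
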